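\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eset}[1]{\{\,#1\,\}}
\newcommand{\code}[1]{\langle#1\rangle}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\start}{\mathtt{start}}
\newcommand{\pick}{\mathtt{pick}}
\newcommand{\scan}{\mathtt{scan}}
\newcommand{\acc}{\mathtt{accept}}
\newcommand{\rej}{\mathtt{reject}}
\newcommand{\grant}{\mathtt{grant}}
\newcommand{\req}{\mathtt{request}}

\title{Lower Bounds for Alternating Weak Automata\\ from Zimin Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The quadratic translation of Kupferman and Vardi (1997) from
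  alternating B\"uchi and co-B\"uchi automata on infinite words to
  alternating weak automata is shown to be optimal up to a constant
  factor.
  The $\Omega(n^2)$ lower bound holds for automata of total size $O(n)$
  over a two-letter alphabet, and it places no restriction on the
  transition formulas of the weak automaton.
  It replaces the $\Omega(n \log n)$ bound inherited from B\"uchi
  complementation (Michel, 1988), which was the best known even for
  parity automata, and so it answers a question of Daviaud,
  Jurdzi\'nski, and Lehtinen (2019).
  The proof eliminates the states of a weak automaton one at a time, by
  restricting the input to words built from longer and longer Zimin
  words.
  The same technique shows that the blow-up is $\Theta(n^2 k)$ for
  generalized B\"uchi automata of index $k \leq 2^{n/4}$, and that it is
  $(n \cdot k!)^{\Theta(1)}$ for Rabin and Streett automata with
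  $k \leq n/4$ pairs.
\end{abstract}

\section{Introduction}

In a weak automaton, no cycle of the transition graph passes through
both an accepting and a rejecting state~\cite{MSS86}.
Alternating weak automata are the automata-theoretic form of the
alternation-free $\mu$-calculus: their acceptance games can be solved
one strongly connected component at a time, with a single least or
greatest fixed point for each.
On infinite words they nevertheless recognize every $\omega$-regular
language.
The only thing that a richer acceptance condition can offer is
therefore a smaller automaton, and one would like to know how much
smaller it can be.

Much is known about upper bounds.
In 1997, Kupferman and Vardi~\cite{KV01} showed that $O(n^2)$ states
suffice to turn an alternating B\"uchi or co-B\"uchi automaton with $n$
states into a weak one.
Their construction, which is closely related to the progress measures
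of Klarlund~\cite{Kla91}, is the basis of rank-based complementation
of B\"uchi automata.
They went on to extend their analysis to generalized B\"uchi
conditions~\cite{KV05}, and to parity conditions at a cost exponential
in the number of priorities~\cite{KV98}.
Boker and Lehtinen~\cite{BL18,LB20} made the cost for parity conditions
quasi-polynomial.
Daviaud, Jurdzi\'nski, and Lehtinen~\cite{DJL19} then used universal
trees to reduce it, for $d$ priorities, to a polynomial if
$d = O(\log n)$ and to $n^{O(\log(d/\log n))}$ if $d = \omega(\log n)$.
These translations tracked the progress in solving parity games, for
which polynomial-time algorithms have since been announced
(see~\cite{MPG26} and the references there).

Lower bounds have not kept up.
Apart from an exponential bound for automata on trees~\cite{BL18}, the
best one that we are aware of, for B\"uchi and parity automata alike, is
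the $\Omega(n \log n)$ bound in the original paper of Kupferman and
Vardi.
Its proof is indirect.
Alternating weak automata can be complemented for free, and one with $s$
states has an equivalent non-deterministic B\"uchi automaton with
$2^{O(s)}$ states~\cite{MH84}.
A translation with blow-up $o(n \log n)$ would thus contradict Michel's
$2^{\Omega(n \log n)}$ lower bound for B\"uchi
complementation~\cite{Mic88}.
This argument cannot give more, because both the language of an
alternating B\"uchi automaton with $n$ states and its complement have
non-deterministic B\"uchi automata with $2^{O(n \log n)}$ states.
Daviaud, Jurdzi\'nski, and Lehtinen end their paper by asking whether
the $\Omega(n \log n)$ bound can be improved.

The main result of this paper is that it can, and that the translation
of Kupferman and Vardi is optimal.
We exhibit alternating B\"uchi automata with $n$ states for which every
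equivalent alternating weak automaton has $\Omega(n^2)$ states
(Theorem~\ref{theorem:main}).
These automata have a fixed alphabet and transition formulas of
constant size, whereas the weak automaton may use arbitrarily large
formulas and need not be efficiently constructible.
We also show that the blow-up for generalized B\"uchi and generalized
co-B\"uchi automata of index~$k$ is $\Theta(n^2 k)$, for all
$k \leq 2^{n/4}$ (Theorem~\ref{theorem:generalized}).
For Rabin and Streett automata with $k \leq n/4$ pairs we prove an
$\Omega(n^2 (k-1)!)$ lower bound, which is matched up to a polynomial by
composing index appearance records with the translation
of~\cite{DJL19} (Theorem~\ref{theorem:streett}).
For parity automata we obtain the $\Omega(n^2)$ lower bound, but we do
not determine the blow-up.

Our argument deals with weak automata directly.
Consider the infinite words of the form $u x_1 u x_2 u x_3 \cdots$,
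where $u$ is fixed and the $x_i$ vary.
We show that, unless every state already treats all those words alike,
there is an $x$ such that replacing $u$ by $u x u$ makes one more state
do so.
A weak automaton can thus be viewed as a player who pays with a state
each time it insists that some $x$ occurs in the input.
We play against it on a problem in which $\Omega(n)$ such occurrences
are needed to justify acceptance.
Each time the automaton has collected half of what it needs, we restrict
the input so that a third of its collection becomes useless, and we can
do this $\Omega(n)$ times.

Some ingredients have a history.
The words obtained by iterating $u \mapsto u x u$ are the Zimin words
from the theory of unavoidable patterns~\cite{Zim84}.
Restricting the input so as to make a part of a device constant is the
idea of gate elimination in circuit complexity, and it is related to
Sipser's generic words for sweeping automata~\cite{Sip80}.
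Like Yan~\cite{Yan08}, we reason about a large alphabet first and encode
it afterwards.
The closest result in spirit is Parys's $\Omega(n^2/\log n)$ lower bound
on the number of black-box queries needed to evaluate one alternation of
fixed points~\cite{Par13}.
It does not carry over to automata, because a weak automaton sees the
whole input word and has no obligation to evaluate the transition
function of the automaton that it replaces.
Finally, the permutation gadget that we use for Streett conditions is a
variation on the factorial lower bound of Dziembowski, Jurdzi\'nski, and
Walukiewicz on the memory of winning strategies~\cite{DJW97}.

\section{Alternating automata}

We follow the terminology of~\cite{DJL19}.
Let $\Bb^+(Q)$ be the set of formulas built from the elements of~$Q$
using $\wedge$ and~$\vee$.
An \emph{alternating automaton} consists of a finite set~$Q$ of states,
an initial state~$q_0$, a finite alphabet~$\Sigma$, a transition
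function $\delta : Q \times \Sigma \to \Bb^+(Q)$, and an acceptance
condition.
(Allowing the constants true and false in formulas would save at most
two states.)
The acceptance condition tells whether an infinite sequence of states
is \emph{accepting}, and it depends only on the set~$I$ of states that
occur in it infinitely often.
\begin{compactitem}
\item
  A \emph{generalized B\"uchi} condition of \emph{index}~$k$ is given by
  sets $F_1, \dots, F_k \subseteq Q$, and it requires $I$ to meet all of
  them.
  For $k = 1$ it is a \emph{B\"uchi} condition.
  The states in~$F_1$ are then called \emph{accepting} and the others
  \emph{rejecting}.
\item
  A \emph{Streett} condition is given by pairs
  $(E_1, F_1), \dots, (E_k, F_k)$ of subsets of~$Q$, and it requires
  $I$ to meet $F_j$ whenever it meets~$E_j$.
\item
  A \emph{parity} condition gives each state an integer priority, and
  it requires the largest priority in~$I$ to be even.
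\end{compactitem}
The negations of generalized B\"uchi, B\"uchi, and Streett conditions
are the \emph{generalized co-B\"uchi}, \emph{co-B\"uchi}, and
\emph{Rabin} conditions, respectively.
B\"uchi and co-B\"uchi conditions are parity conditions with two
priorities.

The \emph{transition graph} has an edge from $q$ to each state that
appears in one of the formulas $\delta(q, a)$.
A B\"uchi automaton is \emph{weak} if each strongly connected component
of this graph has only accepting or only rejecting states.

The \emph{acceptance game} on a word
$w = w_0 w_1 w_2 \cdots \in \Sigma^\omega$ is played by Elvis and Alice
on the positions $Q \times \Nats$.
At a position $(q, i)$, Elvis offers a set of states that satisfies
$\delta(q, w_i)$, Alice takes a state~$q'$ from it, and the play moves
to~$(q', i+1)$.
Elvis wins if the resulting sequence of states is accepting.
He loses nothing by offering only minimal sets, so we think of him as
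resolving disjunctions and of Alice as resolving conjunctions.
A state~$q$ \emph{accepts}~$w$ if Elvis has a winning strategy
from~$(q, 0)$, and the automaton accepts~$w$ if $q_0$ does.
Acceptance conditions ignore finite prefixes.
Hence, if a play consistent with a winning strategy of Elvis
visits~$(q, i)$, then $q$ accepts $w_i w_{i+1} \cdots$.

The \emph{dual} of an automaton is obtained by exchanging $\wedge$
with~$\vee$ and negating the acceptance condition.
A state accepts a word in the dual if and only if it does not accept it
in the original automaton~\cite{MS87}.
For a weak automaton, negating the condition amounts to exchanging
accepting and rejecting states, so the dual is a weak automaton with
the same transition graph.
In particular, dual classes of automata have the same blow-up when
translated to weak automata.

A \emph{run dag} on~$w$ is a graph whose vertices are positions, all
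reachable from~$(q_0, 0)$, and in which the successors of each
vertex~$(q, i)$ form a set $P \times \{i+1\}$ such that $P$
satisfies~$\delta(q, w_i)$.
Its $i$-th \emph{layer} is the set of its vertices of the form~$(q, i)$.
It is \emph{accepting} if all its infinite paths are.
For Rabin conditions, which include the generalized co-B\"uchi and the
B\"uchi conditions, Elvis has a positional winning strategy whenever he
has a winning one~\cite{Kla94}.
For those conditions, a word is accepted if and only if there is an
accepting run dag on it.

\section{From generalized co-B\"uchi and B\"uchi to weak}
\label{section:upper}

In this section we recall the upper bound that we are going to match.
The construction rests on the analysis of run dags by Kupferman and
Vardi.
We include it to have an explicit bound for alternating automata of
every index, and because it shows what a lower bound has to enforce.

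\begin{theorem}[Kupferman and Vardi~\cite{KV01,KV05}]
\label{theorem:upper}
  Every alternating generalized co-B\"uchi or generalized B\"uchi
  automaton with $n$ states and index~$k$ has an equivalent alternating
  weak automaton with at most $n^2 (k+1) + 1$ states.
\end{theorem}

\begin{proof}
  By duality, we consider only a generalized co-B\"uchi automaton~$\A$.
  Elvis wins a play if some set $F_j$ is visited only finitely often.

  Let $G_1$ be an accepting run dag.
  Suppose that we have defined a subgraph~$G_i$ in which every vertex
  has a successor.
  Call a vertex of~$G_i$ \emph{$j$-safe} if none of its descendants
  in~$G_i$, itself included, has its state in~$F_j$.
  Let $S_i$ be the set of vertices that are $j$-safe for some~$j$, let
  $T_i$ be the set of vertices of $G_i \setminus S_i$ with finitely many
  descendants in that graph, and let
  $G_{i+1} = G_i \setminus (S_i \cup T_i)$.
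  As branching is finite, every vertex of~$G_{i+1}$ has a successor
  in~$G_{i+1}$.

  If $G_i$ is not empty then neither is~$S_i$, or else $G_i$ would have
  a path that visits every $F_j$ infinitely often.
  Descendants of $j$-safe vertices are $j$-safe, so $S_i$ then meets all
  but finitely many layers.
  By induction, for $i \leq n$, all but finitely many layers
  of~$G_{i+1}$ have at most $n-i$ vertices.
  Thus $G_{n+1}$ is finite, and hence empty.

  Order the \emph{labels} $\eset{1, \dots, n} \times \eset{1, \dots, k+1}$
  lexicographically.
  Label each vertex in~$S_i$ by~$(i, j)$ for the least $j$ such that it
  is $j$-safe, and each vertex in~$T_i$ by~$(i, k+1)$.
  Labels do not increase along edges.
  No infinite path stays in a set~$T_i$, so on every infinite path the
  labels stabilize at some $(i, j)$ with $j \leq k$.

  The weak automaton~$\Ww$ has a rejecting sink~$\rej$ and the states
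  $(q, (i, j))$ such that $j = k+1$ or $q \notin F_j$.
  Such a state is accepting if $j \leq k$, and $(q_0, (n, k+1))$ is
  initial.
  The transition formula of $(q, \lambda)$ on a letter~$a$ is obtained
  from $\delta(q, a)$ by replacing each $q'$ with the disjunction
  of~$\rej$ and of all the states $(q', \lambda')$ with
  $\lambda' \leq \lambda$.
  The label is constant on every strongly connected component, so $\Ww$
  is weak.
  The labelling above, with the label of the root raised to $(n, k+1)$,
  turns an accepting run dag of~$\A$ into one of~$\Ww$.
  Conversely, Elvis can follow a winning strategy for~$\Ww$ in the game
  for~$\A$ by keeping the label in his memory.
  In every play the label stabilizes at some $(i, j)$ with $j \leq k$,
  and from then on $F_j$ is avoided.
\end{proof}

The construction peels the run dag in $n$ stages.
A stage may remove as little as one vertex per layer, and yet each stage
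is given its own copies of all the states.
We will show that this repetition cannot be avoided, even by weak
automata that have nothing to do with run dags of~$\A$.

\section{Freezing weak automata}
\label{section:freezing}

In this section we develop the lower bound technique.
We first prove a lemma that applies to every alternating weak automaton,
and then we use it on a combinatorial problem about sets of rules.

\subsection{Frozen states}

We say that a state is \emph{frozen} on a set $U \subseteq \Sigma^\omega$
if it accepts either all the words in~$U$ or none of them.
A state that is frozen on~$U$ is frozen on every subset of~$U$.

For a finite word~$u$ and a non-empty set $D \subseteq \Sigma^+$, we
write $(uD)^\omega$ for the set of words $u x_1 u x_2 u x_3 \cdots$ with
all $x_i \in D$.
For every $x \in D$, we have
\begin{equation}
\label{eq:nested}
  (u x u D)^\omega \; \subseteq \; u x \, (uD)^\omega
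  \; \subseteq \; (uD)^\omega ,
\end{equation}
because a word $(uxu\,y_1)(uxu\,y_2)\cdots$ can also be parsed as
$(ux)(uy_1)(ux)(uy_2)\cdots$.

\begin{lemma}
\label{lemma:freezing}
  If some state of an alternating weak automaton is not frozen
  on~$(uD)^\omega$, then there is $x \in D$ such that strictly more
  states are frozen on~$(uxuD)^\omega$ than on~$(uD)^\omega$.
\end{lemma}

\begin{proof}
  Let $U = (uD)^\omega$.
  Among the strongly connected components that contain a state not
  frozen on~$U$, choose a component~$C$ from which no other one is
  reachable.
  Dualization changes neither the components nor the frozen states, so
  we may assume that $C$ is rejecting.
  Let $N$ be the set of states in~$C$ that are not frozen on~$U$, and
  let $Y$ be the set of all states that accept every word in~$U$.

  Take $q \in N$.
  As $q$ is not frozen, it accepts some word
  $w = u x_1 u x_2 \cdots$ with all $x_i \in D$.
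  Fix a winning strategy~$\sigma$ of Elvis from~$(q, 0)$ on~$w$.
  For $i \geq 0$, let $\ell_i$ be the length of $u x_1 \cdots u x_i$.
  If a play consistent with~$\sigma$ visits a position~$(p, \ell_i)$,
  then $p$ accepts the word $u x_{i+1} u x_{i+2} \cdots$, which is
  in~$U$.
  Therefore, if $p$ is frozen on~$U$ then $p \in Y$.
  If it is not, then $p \in N$ by the choice of~$C$.

  We claim that some finite play consistent with~$\sigma$ ends at a
  position $(p, \ell_i)$ with $p \in N$, and is such that all its
  extensions consistent with~$\sigma$ are in~$Y$ at time~$\ell_{i+1}$.
  If not, every such play that is in~$N$ at time~$\ell_i$ has an
  extension that is in~$N$ at time~$\ell_{i+1}$.
  Starting from $(q, 0)$, we then obtain an infinite play consistent
  with~$\sigma$ that visits $C$ infinitely often.
  This play never leaves the rejecting component~$C$, which contradicts
  $\sigma$ being winning.

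  Take $p$ and $i$ as in the claim, and let $x = x_{i+1}$.
  While the automaton reads $ux$ from the state~$p$, Elvis can force the
  play into~$Y$, and the moves by which he does so are available
  whatever follows~$ux$.
  By the definition of~$Y$, the state~$p$ accepts every word in~$uxU$.
  By~\eqref{eq:nested}, it is frozen on~$(uxuD)^\omega$, and so are all
  the states that are frozen on~$U$.
  The state~$p$ is not among the latter.
\end{proof}

Each use of Lemma~\ref{lemma:freezing} at least doubles the length
of~$u$, but it adds at most one new element of~$D$ to those from which
$u$ is built.
For example, consider the language of words in which all letters
of~$\Sigma$ occur infinitely often.
The initial state of an automaton for it is not frozen on
$(u\Sigma)^\omega$ as long as $u$ misses two letters.
Starting with $u$ empty, we can apply the lemma $|\Sigma|-1$ times, so a
weak automaton for this language has at least $|\Sigma|-1$ states.
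For the quadratic bound we use one more freedom: between applications
of the lemma we may shrink~$D$, in a way that depends on the words~$x$
obtained so far.

\subsection{Viable sets of rules}

Fix positive integers $h$ and~$t$, a set
$V = \eset{0, 1, \dots, 3h-1}$ of \emph{elements}, and a set~$J$ of $t$
\emph{types}.
For B\"uchi automata only the case $t = 1$ is needed.
A \emph{rule} is a triple $(v, j, B)$ with $j \in J$ and
$v \in B \subseteq V$.
We call $v$ its \emph{head}, $j$ its \emph{type}, and $B$ its
\emph{body}.
A set~$R$ of rules \emph{sustains} a set $X \subseteq V$ if
\[
  \text{for all $v \in X$ and $j \in J$, there is a rule
  $(v, j, B) \in R$ with $B \subseteq X$.}
\]
We say that $R$ is \emph{viable} if it sustains some non-empty set.

Suppose that each rule~$r$ has been given a \emph{code}
$\code{r} \in \Sigma^+$, and write $\code{R}$ for the set of codes of
the rules in~$R$.
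An automaton \emph{tests viability} if, for every non-empty finite
sequence $r_1, \dots, r_s$ of rules, possibly with repetitions, it
accepts the periodic word
$\big(\code{r_1} \cdots \code{r_s}\big)^\omega$ if and only if the set
$\eset{r_1, \dots, r_s}$ is viable.
Nothing is required on other words.

\begin{theorem}
\label{theorem:viability}
  For every choice of codes, an alternating weak automaton that tests
  viability has more than $h^2 t/3$ states.
\end{theorem}

\begin{proof}
  Fix such an automaton.
  We describe a process that maintains a set $K \subseteq V$, a
  set~$\Gamma$ of \emph{allowed} rules, a set~$\Phi$ of \emph{forced}
  rules, and a finite word~$u$.
  Call a rule \emph{large} if its body has at least $2h$ elements, and
  \emph{live} if its body is a subset of the current set~$K$.
  The following invariants will hold.
  \begin{compactenum}
  \item
  \label{inv:forced}
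    We have $\Phi \subseteq \Gamma$, and $u$ is a concatenation of codes
    of forced rules.
  \item
  \label{inv:allowed}
    Every allowed rule is large, and every rule that is large and live
    is allowed.
  \item
  \label{inv:sustained}
    Every set sustained by~$\Gamma$ is a subset of~$K$.
  \item
  \label{inv:count}
    At most $ht$ forced rules are live.
  \end{compactenum}
  Initially $K = V$, all large rules are allowed, no rule is forced, and
  $u$ is empty.
  We write $U$ for the current set $(u\code{\Gamma})^\omega$.
  As long as $|K| \geq 2h$, we perform one of the following two steps.

  \medskip\noindent
  \emph{Forcing step, if fewer than $ht$ forced rules are live.}
  We first show that the initial state is not frozen on~$U$.
  By invariant~\ref{inv:allowed}, all the rules $(v, j, K)$ with
  $v \in K$ and $j \in J$ are allowed, so $\Gamma$ sustains~$K$.
  Let $r_1, \dots, r_s$ enumerate~$\Gamma$.
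  The word $\big(u\code{r_1} \cdots u\code{r_s}\big)^\omega$ is in~$U$,
  and by invariant~\ref{inv:forced} it encodes the viable set~$\Gamma$.
  Hence it is accepted.

  The word $\big(u\code{r_1}\big)^\omega$ is also in~$U$.
  It encodes a set $R \subseteq \Phi \cup \{r_1\} \subseteq \Gamma$,
  which has at most $ht$ live rules.
  Suppose that $R$ sustains a non-empty set~$X$.
  Then $X$ contains the body of a large rule, so $|X| \geq 2h$.
  Also $X \subseteq K$ by invariant~\ref{inv:sustained}, so $R$ has a
  live rule with head~$v$ and type~$j$ for each $(v, j) \in X \times J$.
  This makes at least $2ht$ live rules, a contradiction.
  Hence this word is rejected.

  Lemma~\ref{lemma:freezing}, applied with $D = \code{\Gamma}$, now
  yields a word $x = \code{r}$ for some $r \in \Gamma$.
  We add $r$ to~$\Phi$, if it is not already there, and we replace $u$
  by $u\code{r}u$.
  The invariants are preserved, and the number of states frozen on~$U$
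  increases.

  \medskip\noindent
  \emph{Deletion step, if exactly $ht$ forced rules are live.}
  Call an element $v \in K$ \emph{served} if for every type~$j$ there is
  a live forced rule with head~$v$ and type~$j$.
  At most $h$ elements are served.
  Each of the $ht$ live forced rules is large, so its body contains at
  least $h$ elements of~$K$ that are not served.
  As $|K| \leq 3h$, some element $v \in K$ that is not served belongs to
  the bodies of at least
  \[
    \frac{ht \cdot h}{3h} \; = \; \frac{ht}{3}
  \]
  live forced rules.
  Let $j$ be a type such that no live forced rule has head~$v$ and
  type~$j$.
  We remove from~$\Gamma$ all the live rules with head~$v$ and type~$j$,
  and then we remove $v$ from~$K$.

  No forced rule has been removed from~$\Gamma$, so
  invariant~\ref{inv:forced} is preserved; in particular, $\Gamma$ is
  still non-empty.
  The removed rules have $v$ in their bodies and hence are no longer
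  live, so invariant~\ref{inv:allowed} is preserved.
  A set sustained by the new~$\Gamma$ is sustained by the old one, so it
  is a subset of the old~$K$.
  It cannot contain~$v$, because no remaining rule with head~$v$ and
  type~$j$ has its body inside the old~$K$.
  This gives invariant~\ref{inv:sustained}, and
  invariant~\ref{inv:count} is clear.
  The new set~$U$ is a subset of the old one, so frozen states remain
  frozen.

  \medskip
  The number of forcing steps is at most the number of states.
  Therefore the process stops, and it does so after exactly $h+1$
  deletion steps.
  In each of them, at least $ht/3$ forced rules cease to be live, and a
  rule that is not live never becomes live again.
  So at the end we have $|\Phi| \geq (h+1)ht/3$.
  Rules enter~$\Phi$ only in forcing steps and one at a time, so the
  automaton has at least $(h+1)ht/3 > h^2t/3$ states.
\end{proof}

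\section{From B\"uchi to weak: the quadratic lower bound}
\label{section:buchi}

In this section we prove the main result of the paper, by showing that
a B\"uchi condition makes testing viability cheap.

\begin{theorem}
\label{theorem:main}
  For every $n \geq 6$, there is an alternating B\"uchi automaton with
  at most $n$ states such that every equivalent alternating weak
  automaton has more than $(n-5)^2/27$ states.
  Its alphabet has three letters, and each of its transition formulas
  has at most two occurrences of states.
\end{theorem}

We derive the theorem from the following lemma.

\begin{lemma}
\label{lemma:buchi}
  Let $t = 1$.
  For suitable codes over a three-letter alphabet, there is an
  alternating B\"uchi automaton with $3h+3$ states that tests viability,
  and in which each transition formula has at most two occurrences of
  states.
\end{lemma}

Indeed, take $h = \lfloor (n-3)/3 \rfloor \geq (n-5)/3$.
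A weak automaton equivalent to the one in Lemma~\ref{lemma:buchi} also
tests viability.
By Theorem~\ref{theorem:viability}, it has more than
$h^2/3 \geq (n-5)^2/27$ states.

\begin{proof}[Proof of Lemma~\ref{lemma:buchi}]
  Let $m = 3h$ and $\Sigma = \eset{0, 1, \#}$.
  The code of the rule with head~$v$ and body~$B$ is the word
  \[
    0^v \; \# \; 0^{m-1-v} \; b_0 b_1 \cdots b_{m-1}
  \]
  of length~$2m$, where $b_i = 1$ if $i \in B$ and $b_i = 0$ otherwise.
  In a concatenation of codes, with letters numbered from~$0$, the
  letter~$\#$ of a rule is thus at an index congruent modulo~$m$ to its
  head.
  Its letters~$1$ are at indices congruent to the elements of its body.

  The states are $\start$, $\pick$, $\acc$, and the states
  $c_0, c_1, \dots, c_{m-1}$, which we call the \emph{cycle}.
  The state $\start$ is initial, and the accepting states are $\pick$
  and~$\acc$.
  With $a$ ranging over all letters, the transitions are
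  \begin{align*}
    \delta(\start, a) &= \start \vee c_0, &
    \delta(\pick, 0) &= \pick, \\
    \delta(c_0, \#) &= c_1 \vee \pick, &
    \delta(\pick, 1) &= \pick \wedge c_1, \\
    \delta(c_i, a) &= c_{(i+1) \bmod m}
      \quad \text{if $(i, a) \neq (0, \#)$}, &
    \delta(\pick, \#) &= \acc,
  \end{align*}
  and $\delta(\acc, a) = \acc$.

  Consider the acceptance game on a periodic word that encodes a set~$R$
  of rules.
  Say that a position $(c_i, p)$ \emph{represents} the element
  $(p - i) \bmod m$.
  Moves along the cycle preserve the represented element.
  By choosing when to leave $\start$, Elvis chooses the first element to
  be represented.
  While $v$ is represented, he can leave the cycle precisely at the
  letters~$\#$ of the rules with head~$v$.
  When he does, we say that he \emph{selects} that rule.
  The word is periodic, so by waiting he can select any rule in~$R$ with
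  head~$v$.
  The automaton then reads the body~$B$ of the selected rule in the
  state~$\pick$.
  At each letter~$1$, say at index~$p$, Alice may move to $(c_1, p+1)$,
  which represents $p \bmod m$.
  In this way she can return to the cycle with any element of~$B$, and
  with no other.
  If she does not return, the next letter~$\#$ leads to~$\acc$.

  Elvis therefore loses exactly the plays that stay forever in $\start$
  or eventually stay forever on the cycle.
  If $R$ sustains a non-empty set~$X$, he wins by starting with an
  element of~$X$ and always selecting a rule whose body is a subset
  of~$X$.

  Conversely, let $\sigma$ be a winning strategy of Elvis, and let $X$
  be the set of elements that are represented in plays consistent
  with~$\sigma$.
  This set is not empty, because $\sigma$ leaves~$\start$.
  After a finite play that ends in a position representing $v \in X$,
  the strategy~$\sigma$ must eventually select a rule with head~$v$.
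  Alice can answer with any element of its body, so the body is a subset
  of~$X$.
  Hence $R$ sustains~$X$.
\end{proof}

\begin{corollary}
\label{corollary:tight}
  Over every alphabet with at least two letters, the worst-case blow-up
  from alternating B\"uchi or co-B\"uchi automata with $n$ states to
  alternating weak automata is~$\Theta(n^2)$.
  The blow-up from alternating parity automata is~$\Omega(n^2)$.
\end{corollary}

\begin{proof}
  The upper bound is Theorem~\ref{theorem:upper} with $k = 1$.
  For the lower bound, write each letter of the codes in
  Lemma~\ref{lemma:buchi} as two bits, and give each state two rejecting
  auxiliary states that remember the first bit.
  The resulting B\"uchi automaton has $9h+9$ states and formulas of
  constant size, and it tests viability for the new codes.
  Hence Theorem~\ref{theorem:viability} applies.
  The co-B\"uchi case follows by duality, and both are special cases of
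  the parity case.
\end{proof}

\section{From generalized B\"uchi and Streett to weak}
\label{section:richer}

In this section we use the factor~$t$ in
Theorem~\ref{theorem:viability}.
With a richer acceptance condition, a few extra states oblige Elvis to
use rules of many different types.

\begin{theorem}
\label{theorem:generalized}
  For $n \geq 18$ and $2 \leq k \leq 2^{n/4}$, the worst-case blow-up
  from alternating generalized B\"uchi or generalized co-B\"uchi
  automata with $n$ states and index~$k$ to alternating weak automata
  is~$\Theta(n^2 k)$.
\end{theorem}

\begin{theorem}
\label{theorem:streett}
  For $n \geq 18$ and $2 \leq k \leq n/4$, the worst-case blow-up from
  alternating Streett or Rabin automata with $n$ states and $k$ pairs to
  alternating weak automata is $\Omega\big(n^2 (k-1)!\big)$, and it is
  at most $(n \cdot k!)^{O(1)}$.
  In particular, it is $2^{\Theta(n \log n)}$ for
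  $k = \lfloor n/4 \rfloor$.
\end{theorem}

Both lower bounds use the following extension of the automaton from the
proof of Lemma~\ref{lemma:buchi}.
We add letters $a_1, \dots, a_\ell$, and we describe each type~$j$ by a
non-empty word~$\tau_j$ over those letters.
The code of a rule $(v, j, B)$ is
\[
  0^v \; \# \; \tau_j \; 0^e \; b_0 b_1 \cdots b_{m-1},
\]
where $m$ and the bits $b_i$ are as before, and $e$ is the least positive
integer such that $m$ divides $v + 1 + |\tau_j| + e$.
The indices of the letters $\#$ and~$1$ modulo~$m$ keep their meaning.

The old states treat the new letters like~$0$.
We add a state~$\scan$ and some \emph{signal} states, which include
$\grant_1, \dots, \grant_\ell$.
We redefine $\delta(c_0, \#) = c_1 \vee \scan$, and we let
\[
  \delta(\scan, a_i) = \scan \wedge \grant_i, \qquad
  \delta(\scan, b) = \acc, \qquad
  \delta(s, b) = \pick,
\]
for all $b \in \eset{0, 1, \#}$ and all signal states~$s$.
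On a letter~$a_i$, each signal state moves deterministically to a signal
state, in a way that we specify later.

A play now proceeds in \emph{rounds}.
In a round, Elvis selects a rule $(v, j, B)$ whose head is the
represented element.
Alice chooses an occurrence of a letter~$a_i$ in~$\tau_j$, the play moves
to~$\grant_i$, and it passes through signal states until $\tau_j$ ends.
Then Alice chooses the next element from~$B$.
If she declines to make one of her two choices, the play reaches~$\acc$.

\begin{lemma}
\label{lemma:types}
  The extended automaton tests viability if its acceptance condition has
  the following properties.
  \begin{compactenum}
  \item
  \label{prop:basic}
    Plays that reach $\acc$ are accepting.
    Plays that eventually stay in $\start$ or on the cycle are not.
  \item
  \label{prop:elvis}
    Elvis can choose the type for each round, depending on the earlier
    rounds, so that every play with infinitely many rounds is accepting.
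  \item
  \label{prop:alice}
    For every type~$j$, Alice can fix an occurrence of a letter in each
    word $\tau_{j'}$ with $j' \neq j$ so that the following holds.
    A play with infinitely many rounds is not accepting if, from some
    point on, Elvis avoids the type~$j$ and Alice chooses those
    occurrences.
  \end{compactenum}
\end{lemma}

\begin{proof}
  Consider a periodic word that encodes a set~$R$ of rules.
  If $R$ sustains a non-empty set~$X$, then Elvis starts with an element
  of~$X$.
  In each round he selects a rule that has the type prescribed by
  property~\ref{prop:elvis} and whose body is a subset of~$X$.
  Every resulting play reaches $\acc$ or has infinitely many rounds, and
  he wins in both cases.

  Conversely, let $\sigma$ be a winning strategy of Elvis, and let $X$
  be the set of elements represented in plays consistent with~$\sigma$.
  It is non-empty by property~\ref{prop:basic}.
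  Let $v \in X$ and $j \in J$, and take a finite play consistent
  with~$\sigma$ that ends in a position representing~$v$.
  Let Alice continue it by choosing the occurrences given by
  property~\ref{prop:alice}, and by always choosing $v$ as the next
  element.
  She can do the latter because the head of a rule belongs to its body.
  By properties~\ref{prop:basic} and~\ref{prop:alice}, the
  strategy~$\sigma$ must eventually select a rule $(v, j, B)$ of
  type~$j$.
  In that round Alice can choose any element of~$B$, so $B \subseteq X$.
  Hence $R$ sustains~$X$.
\end{proof}

In both proofs below we take $h = \lfloor n/6 \rfloor - 2 \geq 1$, and we
use at most $n/2 + 2$ signal states.
The extended automaton then has at most $3h + 4 + (n/2 + 2) \leq n$
states.

\begin{proof}[Proof of Theorem~\ref{theorem:generalized}]
  The upper bound is Theorem~\ref{theorem:upper}.
  For the lower bound, by duality it suffices to treat generalized
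  B\"uchi automata.
  Let $\ell = 2 \lceil \log_2 k \rceil \leq n/2 + 2$.
  Since $\binom{\ell}{\ell/2} \geq 2^{\ell/2} \geq k$, there are
  distinct subsets $Z_1, \dots, Z_k$ of $\eset{1, \dots, \ell}$, all of
  size~$\ell/2$.
  The types are $1, \dots, k$, and $\tau_j$ lists the letters $a_i$ with
  $i \in Z_j$.
  The only signal states are $\grant_1, \dots, \grant_\ell$, and each of
  them loops on all the letters $a_1, \dots, a_\ell$.
  The acceptance condition consists of the sets
  \[
    F_j = \eset{\grant_i : i \in Z_j} \cup \{\acc\},
    \qquad j = 1, \dots, k.
  \]

  Property~\ref{prop:basic} is immediate.
  A round of type~$j$ visits~$F_j$, so Elvis achieves
  property~\ref{prop:elvis} by going through the types cyclically.
  For property~\ref{prop:alice}, Alice chooses in~$\tau_{j'}$ a
  letter~$a_i$ with $i \in Z_{j'} \setminus Z_j$, and then the round
  avoids~$F_j$.
  By Lemma~\ref{lemma:types} and Theorem~\ref{theorem:viability}, every
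  equivalent weak automaton has more than $h^2 k/3 = \Omega(n^2 k)$
  states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:streett}]
  By duality it suffices to treat Streett automata.
  For the lower bound, let $\ell = k-1$.
  The types are the permutations~$\pi$ of $\eset{1, \dots, \ell}$, and
  $\tau_\pi = a_{\pi(1)} \cdots a_{\pi(\ell)}$.
  There are $2\ell \leq n/2$ signal states, namely $\grant_i$
  and~$\req_i$ for $1 \leq i \leq \ell$, and on a letter~$a_i$ every
  signal state moves to~$\req_i$.
  If Alice chooses the $p$-th letter of~$\tau_\pi$, then the signal
  states visited in the round are
  \[
    \grant_{\pi(p)}, \; \req_{\pi(p+1)}, \; \dots, \; \req_{\pi(\ell)} .
  \]
  The $k$ Streett pairs are $(\{\req_i\}, \{\grant_i\})$ for
  $1 \leq i \leq \ell$, and $(Q, \{\pick, \acc\})$.
  Property~\ref{prop:basic} is immediate, and the last pair is satisfied
  by every play with infinitely many rounds.

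  For property~\ref{prop:elvis}, Elvis keeps a list of the indices
  $1, \dots, \ell$ and uses it as the type of the next round.
  After a round that visits~$\grant_i$, he moves $i$ to the end of the
  list.
  From some point on, the indices that are moved only finitely often
  form a prefix of the list and are never moved again.
  After that point Alice's choices lie beyond this prefix, and so do all
  the indices~$i$ for which $\req_i$ is visited.
  For each of those, $\grant_i$ is visited infinitely often.

  For property~\ref{prop:alice}, fix a permutation~$\rho$.
  In~$\tau_\pi$ with $\pi \neq \rho$, Alice chooses the $p$-th letter,
  where $p$ is least such that $\pi(p) \neq \rho(p)$.
  Then $\rho(p)$ occurs in~$\pi$ after the $p$-th place, so the round
  visits~$\req_{\rho(p)}$.
  Likewise $\pi(p) = \rho(p')$ for some $p' > p$, and
  $\grant_{\rho(p')}$ is the only $\grant$ state that the round visits.
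  Let $p^*$ be the least value of~$p$ that occurs in infinitely many
  rounds.
  Then $\req_{\rho(p^*)}$ is visited infinitely often.
  However, $\grant_{\rho(p^*)}$ is visited only finitely often, because
  a visit to it requires $p < p^*$.
  By Lemma~\ref{lemma:types} and Theorem~\ref{theorem:viability}, every
  equivalent weak automaton has more than $h^2 (k-1)!/3$ states.

  For the upper bound we compose two known results.
  First, the sequences of states that satisfy a Streett condition with
  $k$ pairs are recognized by a deterministic parity automaton with
  $O(k^2 \cdot k!)$ states and $O(k)$ priorities, the index appearance
  record~\cite{Saf92,BLV96}.
  Taking the product with it gives an equivalent alternating parity
  automaton with at most $n' = \Theta(n k^2 \cdot k!)$ states and
  $O(k) = O(\log n')$ priorities.
  Second, an alternating parity automaton with at most $n'$ states and
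  $O(\log n')$ priorities has an equivalent alternating weak automaton
  whose number of states is polynomial in~$n'$~\cite{DJL19}.
\end{proof}

\section{Open questions}

Our lower bound for parity automata uses only two priorities.
Do further priorities make the blow-up super-quadratic?
The types of Section~\ref{section:richer} do not help here, since they
exploit the memory that Elvis needs, and under a parity condition he
needs none.

Our automata use universal branching to handle the large bodies of
rules.
Does the $\Omega(n^2)$ bound hold already for the translation of
non-deterministic B\"uchi automata to alternating weak automata?

Finally, Lemma~\ref{lemma:freezing} uses the closure of weak automata
under duality.
Is a quadratic blow-up also necessary for translating alternating
co-B\"uchi automata to alternating B\"uchi automata, that is, for
complementing alternating B\"uchi automata?

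\end{document}
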